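\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Dynamic Pricing in All Multi-Demand\\ Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who posts prices controls neither the order in which buyers arrive nor the way they break ties. If prices can be revised between arrivals, the seller may still be able to guarantee the maximum social welfare.

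Berger, Eden and Feldman asked whether this is always possible for multi-demand buyers, that is, for buyers who have additive values and a cap on the number of items they want. The answer was known to be positive for up to four buyers, and for caps of at most three.

We prove that every multi-demand market has an optimal dynamic pricing and that it can be computed in polynomial time. No assumption is made on the number of buyers, on the caps or on the supply. The same holds when the caps are replaced by convex costs. Existence persists when, in addition, one buyer has an arbitrary gross substitutes valuation, and no larger class can be allowed for that buyer.
\end{abstract}

\section{Introduction}

A \emph{combinatorial market} has $m$ indivisible \emph{items} and $n$ buyers, whom we call \emph{players}. Every player assigns a publicly known value to each \emph{bundle} of items. A player is \emph{$k$-demand} if the value of a bundle is the total value of its best $k$ items. A market is \emph{multi-demand} if every player $i$ is $k_i$-demand for some $k_i$. The players come one by one in an unknown order, and each buys a bundle that maximizes value minus price. The seller may change the prices between arrivals and wants to maximize the \emph{social welfare}, which is the total value of the bundles bought.

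Consider the market in Table~\ref{tab:example}. Its maximum social welfare is $8$. It is reached when player 2 gets two items of value $3$ and each of the other two items goes to a player who values it at $1$.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
player & demand & $\alpha$ & $\beta$ & $\gamma$ & $\delta$\\ \hline
1 & 3 & 1 & 1 & 1 & 0\\ \hline
2 & 2 & 0 & 3 & 3 & 3\\ \hline
3 & 1 & 1 & 0 & 0 & 1\\ \hline
\end{tabular}
\caption{A multi-demand market in which the total demand exceeds the supply.}\label{tab:example}
\end{table}

Pricing every item at $1$ supports an optimal allocation, but it does not enforce one. If player~1 comes first, she may buy $\{\beta,\gamma\}$, or nothing at all, and in both cases the optimum is lost. Now price $\alpha,\beta,\gamma,\delta$ at $1.1$, $0.9$, $1.2$, $1.3$. On arriving first, player 1 buys $\{\beta\}$, player 2 buys $\{\beta,\gamma\}$, and player 3 buys nothing. Each of these three choices is part of an optimal allocation. A price vector with this property is called a \emph{dynamic pricing}. If the seller posts one for the remaining market before every arrival, then the final allocation is optimal.

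Cohen-Addad et al.~\cite{CEFF} and Hsu et al.~\cite{Hsu} observed that Walrasian prices can fail because of ties. Cohen-Addad et al.\ constructed a dynamic pricing for unit-demand markets and asked whether one exists for all gross substitutes valuations. Berger et al.~\cite{BEF} showed that a single valuation outside this class, together with unit-demand players, can rule out a dynamic pricing. They also solved multi-demand markets with three players and asked about an arbitrary number of players. B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS} solved bi-demand markets. Pashkovich and Xie~\cite{PX} solved markets with four players, markets with demands at most three, and markets with at most two optimal allocations, in the setting where $m=\sum_i k_i$ and every optimal allocation uses all items. Kalichman~\cite{Kal} examined the difficulty caused by a shortage of items and the barriers to extending these techniques to larger demands. Outside the multi-demand class, a dynamic pricing is known for submodular valuations over identical items~\cite{EFRS} and for two players whose valuations come from certain matroids~\cite{BKK}.

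We answer the question of Berger et al.\ in full. \textbf{Every multi-demand market has a dynamic pricing, and one can be found in polynomial time} (Theorem~\ref{thm:main}). The theorem is proved for \emph{generalized multi-demand} valuations, in which the cap is replaced by a convex cost for the number of items. This class also contains the valuations studied in~\cite{EFRS}. We then show that \textbf{a dynamic pricing still exists if one player has an arbitrary gross substitutes valuation} (Theorem~\ref{thm:gs}). Together with the negative result of~\cite{BEF}, this characterizes gross substitutes valuations (Corollary~\ref{cor:char}). We do not settle the question of Cohen-Addad et al.\ for markets with two or more arbitrary gross substitutes players. Remark~\ref{rem:limit} shows where our method stops.

Section~\ref{sec:market} contains the definitions and the classical theorems that we use. Sections~\ref{sec:rough} and~\ref{sec:fine} reduce pricing to the problem of ordering the items. Section~\ref{sec:tight} proves the main combinatorial statement. Section~\ref{sec:multi} applies it to multi-demand markets, and Section~\ref{sec:gs} adds the gross substitutes player.

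\subsection{Comparison to Previous Techniques}

The division into rough prices and fine prices is due to Pashkovich and Xie~\cite{PX} and, independently, to B\'erczi et al.~\cite{BBS}. Both papers reduce the second step to ordering the items, and both analyze the sets of players for which Hall's condition is nearly tight. A reduction from gross substitutes valuations to matroid constraints appears, for two players, in~\cite{BKK}.

The earlier proofs cut the market into smaller markets and merge their orderings, which becomes harder as the demands grow. We keep the market whole and list the items one at a time, cheapest first. The new point is that this process never gets stuck: there is always an item that every interested player can add to her current choice without losing optimality (Theorem~\ref{thm:key}). The proof combines an uncrossing step, a kernel in a directed graph on the players, and a counting argument. The kernel step is an instance of a theorem of Duchet~\cite{Duchet}, and we give a direct proof of it.

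Padding a market with dummy items is a standard way to handle a shortage of supply. The difficulty is that the seller cannot set prices for dummy items, so they must all occupy the same place in the ordering. We show that the process can always insert them as one block.

\section{Combinatorial Market}\label{sec:market}

Let $\X$ be a set of $m\ge1$ items and let $I$ be a set of $n$ players. Player $i$ has a valuation $v_i:2^{\X}\to\real_{\ge0}$ that is monotone and satisfies $v_i(\varnothing)=0$. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. For a vector $w$ we write $w(A)$ for $\sum_{x\in A}w_x$.

\begin{definition}
A valuation $v$ is \emph{generalized multi-demand} if there are item values $w\in\real_{\ge0}^{\X}$ and marginal costs $0\le c_1\le\dots\le c_m\le\infty$ such that
\[
v(A)=\max_{B\subseteq A}\bigl(w(B)-c_1-\dots-c_{|B|}\bigr)\qquad\text{for all }A\subseteq\X .
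\]
\end{definition}

A $k$-demand valuation is obtained with $c_j=0$ for $j\le k$ and $c_j=\infty$ for $j>k$. A valuation $f(|A|)$ with $f$ concave and nondecreasing is obtained with $w_x=f(1)$ and $c_j=f(1)-f(j)+f(j-1)$.

\subsection{Utility and Dynamic Pricing}

At prices $\vp$, the \emph{utility} of a bundle $A$ for player $i$ is $v_i(A)-\vp(A)$. The bundles of maximum utility are \emph{in demand}. An \emph{allocation} is a family $\cO=(\cO_i)_{i\in I}$ of disjoint bundles. It is \emph{optimal} if it maximizes $\SW(\cO)=\sum_i v_i(\cO_i)$. An optimal allocation may leave items unsold and may give a player fewer items than her cap.

\begin{definition}
A vector $\vp\in\real_{>0}^{\X}$ is a \emph{dynamic pricing} if, whenever a bundle $A$ is in demand for a player $i$, some optimal allocation $\cO$ has $\cO_i=A$.
\end{definition}

The classes of markets in this paper are closed under deleting players and items. Hence the existence of a dynamic pricing for every market in the class yields an optimal outcome for every order of arrival and every way of breaking ties.

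\subsection{Gross Substitutes and Matroids}

A valuation is \emph{gross substitutes} if, for all prices $\vp\le\mathbf{q}$ and every bundle $A$ in demand at $\vp$, some bundle in demand at $\mathbf{q}$ contains all $x\in A$ with $p_x=q_x$. A generalized multi-demand valuation is the value of a maximum weight matching between the bundle and $m$ slots, where item $x$ has weight $w_x-c_j$ in slot $j$. Such assignment valuations are gross substitutes~\cite{LLN}.

\begin{theorem}[Kelso and Crawford~\cite{KC}]\label{thm:walras}
If all valuations are gross substitutes, then there are prices $\vp\ge\mathbf 0$ and a partition $(\cO_i)_{i\in I}$ of $\X$ such that $\cO_i$ is in demand for every player $i$. Any such partition is an optimal allocation.
\end{theorem}

Such a pair is a \emph{Walrasian equilibrium}. For rational valuations it can be computed in polynomial time from value queries~\cite{PLW}.

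Gross substitutes valuations are M$^\natural$-concave~\cite{FY}, and the maximizers of an M$^\natural$-concave function form an M$^\natural$-convex set~\cite{Murota}. We use these facts in the following form, where $\chi$ denotes the characteristic vector.

\begin{theorem}[\cite{FY,Murota}]\label{thm:exchange}
Let $v$ be gross substitutes, let $\X'\subseteq\X$ and let $\vp\in\real^{\X'}$. Let $S$ be the set of vectors $(\chi(A),m-|A|)$, where $A$ maximizes $v(A)-\vp(A)$ among the subsets of $\X'$. If $a,b\in S$ and $a_r>b_r$, then there is a coordinate $s$ with $a_s<b_s$ and $a-e_r+e_s\in S$.
\end{theorem}

For basic matroid theory we refer to~\cite{Schrijver}. Scanning the elements in order of nondecreasing weight, and keeping each one that preserves independence, produces a base of minimum weight. All bases of minimum weight have the same multiset of weights. We also need two classical theorems. For a free matroid, the first one is Hall's theorem.

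\begin{theorem}[Rado~\cite{Rado}]\label{thm:rado}
Sets $A_1,\dots,A_s$ in a matroid have distinct representatives that form an independent set if and only if $\bigcup_{j\in J}A_j$ has rank at least $|J|$ for every $J\subseteq\{1,\dots,s\}$.
\end{theorem}

\begin{theorem}[Edmonds and Fulkerson~\cite{EF}]\label{thm:partition}
Given matroids on a set $S$ with rank functions $r_1,\dots,r_s$, the set $S$ can be partitioned into one independent set of each matroid if and only if $|D|\le\sum_j r_j(D)$ for every $D\subseteq S$.
\end{theorem}

\section{Rough Price}\label{sec:rough}

From now on all valuations are gross substitutes, and all but at most one are generalized multi-demand. The exceptional player, if there is one, is called player $0$. In this section we choose the items to be sold and give them positive prices. Unlike the rough prices of~\cite{PX}, ours may leave a player indifferent towards items that she gets in no optimal allocation.

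\begin{lemma}\label{lem:rough}
There are a set $\X'\subseteq\X$ and prices $\vp^R\in\real_{>0}^{\X'}$ with the following properties, where $\D_i$ is the family of subsets of $\X'$ that maximize $v_i(A)-\vp^R(A)$.
\begin{enumerate}
\item There is a partition $(\cO_i)_{i\in I}$ of $\X'$ with $\cO_i\in\D_i$ for all $i$.
\item Every such partition is an optimal allocation of the original market.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that every allocation that is not optimal misses the maximum social welfare by more than $m\varepsilon$. Add a player with the additive valuation $\varepsilon|A|$, and take a Walrasian equilibrium of the enlarged market. Let $\X'$ be the set of items given to the original players, let $\cO$ be their allocation, and let $\vp^R$ be the restriction of the prices to $\X'$. Then $\cO_i\in\D_i$ for all $i$. Since the new player takes no item of $\X'$, we have $p^R_x\ge\varepsilon$ for all $x\in\X'$.

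The equilibrium is optimal in the enlarged market, and the new player contributes at most $m\varepsilon$ to it. So $\SW(\cO)$ is within $m\varepsilon$ of the maximum for the original market, and therefore $\cO$ is optimal. Finally, all partitions as in the statement have the same social welfare, namely $\vp^R(\X')$ plus the sum of the maximum utilities of the players.
\end{proof}

We call $\vp^R$ a \emph{rough price}. For generalized multi-demand players the families $\D_i$ have a simple form.

\begin{lemma}\label{lem:shape}
If $v_i$ is generalized multi-demand, then there are disjoint sets $R_i,K_i\subseteq\X'$ and integers $0\le l_i\le h_i\le|K_i|$ such that
\[
\D_i=\{R_i\cup B\,:\,B\subseteq K_i,\ l_i\le|B|\le h_i\}.
\]
\end{lemma}

\begin{proof}
Put $a_x=w_x-p^R_x$. Because the prices are positive, no bundle in $\D_i$ contains an item that could be dropped without loss of value. So $\D_i$ is the family of maximizers of $a(A)-c_1-\dots-c_{|A|}$.

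Number the items of $\X'$ so that $a_1\ge a_2\ge\cdots$. The differences $a_j-c_j$ are nonincreasing. Let $j_1$ of them be positive and $j_2$ of them be nonnegative. The maximizers are exactly the sets that consist of $j$ items of largest $a$-value, with ties broken in any way, for some $j_1\le j\le j_2$. If $j_2=0$, take $R_i=K_i=\varnothing$ and $l_i=h_i=0$.

Otherwise let $\lambda=a_{j_2}$, $R_i=\{x:a_x>\lambda\}$ and $K_i=\{x:a_x=\lambda\}$. For $j_1<j\le j_2$ we have $a_j=c_j$. As $a_j$ is nonincreasing and $c_j$ is nondecreasing, all these numbers equal $\lambda$. Hence $|R_i|\le j_1\le j_2\le|R_i|+|K_i|$, and we can take $l_i=j_1-|R_i|$ and $h_i=j_2-|R_i|$.
\end{proof}

\section{Fine Price}\label{sec:fine}

In this section we break the ties left by the rough price. Fix $\Delta>0$ such that $\Delta\le p^R_x$ for all $x\in\X'$, and such that for every player $i$ each subset of $\X'$ outside $\D_i$ has utility at least $\Delta$ below that of the bundles in $\D_i$.

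\begin{definition}
A vector $\vp^F\in\real^{\X'}$ with $\sum_x|p^F_x|<\Delta$ is a \emph{fine price} if the following holds for every player $i$. Whenever $A$ minimizes $\vp^F(A)$ over $\D_i$, there is a partition $(\cO_j)_{j\in I}$ of $\X'$ with $\cO_i=A$ and $\cO_j\in\D_j$ for all $j$.
\end{definition}

\begin{lemma}\label{lem:sum}
Let $\vp^F$ be a fine price. Set $p_x=p^R_x+p^F_x$ for $x\in\X'$ and $p_x=1+\max_i v_i(\X)$ for $x\notin\X'$. Then $\vp$ is a dynamic pricing.
\end{lemma}

\begin{proof}
All prices are positive, and a bundle that is not contained in $\X'$ has negative utility. Adding $\vp^F$ changes the difference between the utilities of two subsets of $\X'$ by less than $\Delta$. So the bundles in demand for player $i$ are the minimizers of $\vp^F$ over $\D_i$, and Lemma~\ref{lem:rough} applies.
\end{proof}

\subsection{Simplified Market}

The bundles in $\D_i$ may have different sizes. We make the sizes equal by adding dummy items, and we add a player $z$ who collects the dummy items that are left over.

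\begin{definition}\label{def:simplified}
A \emph{simplified market} has a finite set $E$ of items, a set $T$ of \emph{uniform players}, and a player $0\notin T$. Each $t\in T$ has a \emph{list} $L_t\subseteq E$ and an integer \emph{demand} $k_t\ge0$. Player $0$ has a matroid $M$ on $E$. A \emph{feasible allocation} is a partition of $E$ into a base $\cO_0$ of $M$ and sets $\cO_t\subseteq L_t$ with $|\cO_t|=k_t$ for $t\in T$. We require that a feasible allocation exists.

One player $z\in T$ is distinguished. The items of $Q=L_z$ are \emph{dummy} items and all other items are \emph{real}. For $t\in T-z$ let $Q_t=L_t\cap Q$, and let $Q_0$ consist of the remaining dummy items. We also require the following.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The sets $Q_t$, $t\in T-z$, are pairwise disjoint, consist of loops of $M$, and satisfy $|Q_t|\le k_t$.
\item\label{S2} Either $M$ has rank zero, or $|Q_0|$ exceeds the rank of $M$ and every permutation of $Q_0$ is an automorphism of $M$.
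\end{enumerate}
\end{definition}

Permuting the items within one set $Q_t$, or within $Q_0$, maps feasible allocations to feasible allocations. We use this symmetry freely.

We associate a simplified market with the rough price as follows. Its real items are those of $\X'$.
\begin{itemize}
\item A generalized multi-demand player $i$ gives rise to two uniform players, $i$ and $i'$. Player $i$ has list $K_i\cup Q_i$ and demand $h_i$, where $Q_i$ is a set of $h_i-l_i$ new dummy items. Player $i'$ has list $R_i$ and demand $|R_i|$.
\item If there is no exceptional player, then $M$ has rank zero and $Q_0=\varnothing$. Otherwise $Q_0$ is a set of $m+1$ new dummy items, and the bases of $M$ are the sets $A\cup P$ with $A\in\D_0$, $P\subseteq Q_0$ and $|A|+|P|=m$.
\item The list of $z$ consists of all dummy items. The demand $k_z$ is chosen so that the demands and the rank of $M$ add up to $|E|$.
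\end{itemize}

\begin{lemma}\label{lem:simplified}
This is a simplified market. Every feasible allocation $\cO$ yields a partition of $\X'$ into bundles from the families $\D_i$, in which a generalized multi-demand player $i$ gets $R_i\cup(\cO_i\cap\X')$ and the exceptional player gets $\cO_0\cap\X'$.
\end{lemma}

\begin{proof}
We first check the exchange axiom for $M$ when there is an exceptional player. Let $B=A\cup P$ and $B'=A'\cup P'$ be two of the proposed bases, and let $x\in B\setminus B'$. If $x$ is a dummy item and $P'\not\subseteq P$, replace $x$ by an item of $P'\setminus P$. Otherwise, apply Theorem~\ref{thm:exchange} to $(\chi(A),|P|)$ and $(\chi(A'),|P'|)$. Use the coordinate of $x$ if $x$ is real, and the last coordinate if $x$ is a dummy item, in which case $P'\subsetneq P$. We obtain either an item of $A'\setminus A$ or the last coordinate. In the latter case $|P'|>|P|$, and we take an item of $P'\setminus P$. Either way, we have found $y\in B'\setminus B$ such that $B-x+y$ is a proposed base.

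Properties~\ref{S1} and~\ref{S2} hold by construction. Take a partition from Lemma~\ref{lem:rough}, give each $R_i$ to $i'$, fill up the other bundles with dummy items, and give the unused dummy items to $z$. This shows that $k_z\ge0$ and that a feasible allocation exists. Conversely, in a feasible allocation player $i'$ gets $R_i$, player $i$ gets between $l_i$ and $h_i$ items of $K_i$, and $z$ gets no real item. The last statement now follows from Lemma~\ref{lem:shape}.
\end{proof}

\subsection{Safe Orderings}

A set $F$ is \emph{extendable} for a player $t\in T+0$ if $F\subseteq\cO_t$ for some feasible allocation $\cO$. Let $\pi$ be a sequence of distinct items of $E$. We call the items of $\pi$ \emph{listed} and all other items \emph{unlisted}. For $t\in T-z$, let $F_t(\pi)$ consist of the first $k_t$ items of $\pi$ that lie in $L_t$, or of all of them if there are fewer. Let $F_0(\pi)$ be the independent set of $M$ obtained by scanning $\pi$ greedily. Note that $F_0(\pi)$ spans all listed items in $M$.

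\begin{definition}
The sequence $\pi$ is \emph{safe} if $F_t(\pi)$ is extendable for $t$, for every $t\in(T-z)+0$. A \emph{safe ordering} is a safe sequence that lists all of $E$.
\end{definition}

\begin{lemma}\label{lem:order}
If the associated simplified market has a safe ordering in which the dummy items are consecutive, then a fine price exists.
\end{lemma}

\begin{proof}
Let $\pi$ be such an ordering. Let $x_1,x_2,\dots$ be the real items in the order of $\pi$, and suppose that $j$ of them precede the dummy items; take $j=0$ if $Q=\varnothing$. Define
\[
p^F_{x_r}=\frac{\Delta}{(m+1)^2}\Bigl(r-j-\frac12\Bigr).
\]
Then $\sum_x|p^F_x|<\Delta$. Give each real item the weight $p^F_x$ and each dummy item the weight $0$. The weights are nondecreasing along $\pi$, and those of the real items are distinct and nonzero.

Consider a generalized multi-demand player $i$. The set $F_i(\pi)$ is a minimum weight base of the uniform matroid of rank $k_i$ on $L_i$. All minimum weight bases have the same multiset of weights, so they contain the same real items. The bundles of $\D_i$ are exactly the sets $R_i\cup(B\cap\X')$, where $B$ is a base. Therefore $R_i\cup(F_i(\pi)\cap\X')$ is the only minimizer of $\vp^F$ over $\D_i$. In the same way, $F_0(\pi)\cap\X'$ is the only minimizer over $\D_0$. Since $\pi$ is safe, each of these bases is the bundle of its player in some feasible allocation. Lemma~\ref{lem:simplified} completes the proof.
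\end{proof}

\section{Tight Sets}\label{sec:tight}

Fix a simplified market. In this section we show that uniform players who have not yet filled their bundles can always agree on one more item.

Let $N$ be the dual matroid of $M$, with rank function $\rho$ and closure operator $\cl$. For $Y\subseteq T$ and a feasible allocation $\cO$ we write
\[
L(Y)=\bigcup_{t\in Y}L_t,\qquad k(Y)=\sum_{t\in Y}k_t,\qquad \cO(Y)=\bigcup_{t\in Y}\cO_t .
\]
The set $\cO(T)$ is a base of $N$, so $\cO(Y)$ is an independent subset of $L(Y)$ of size $k(Y)$. If $M$ has rank zero, which is the case needed for multi-demand markets, then simply $\rho(A)=|A|$ and $\cl(A)=A$.

\begin{lemma}\label{lem:hall}
Let $t\in T$ and $F\subseteq L_t$ with $|F|\le k_t$. Then $F$ is extendable for $t$ if and only if
\begin{equation}\label{eq:hall}
\rho(F\cup L(Y))\ge|F|+k(Y)\qquad\text{for all }Y\subseteq T-t .
\end{equation}
\end{lemma}

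\begin{proof}
If $F\subseteq\cO_t$, then $F\cup\cO(Y)$ is an independent set of size $|F|+k(Y)$, which gives~\eqref{eq:hall}.

Conversely, suppose that~\eqref{eq:hall} holds. The case $Y=\varnothing$ shows that $F$ is independent in $N$. We apply Theorem~\ref{thm:rado} in $N/F$ to $k_t-|F|$ copies of $L_t\setminus F$ and $k_u$ copies of $L_u\setminus F$ for every $u\in T-t$. Consider a subfamily, and let $Y$ be the set of players whose lists occur in it. Its union has rank $\rho(F\cup L(Y))-|F|$ in $N/F$. If $t\notin Y$, this rank is at least $k(Y)$ by~\eqref{eq:hall}. If $t\in Y$, it is at least $k(Y)-|F|$, because $\rho(L(Y))\ge k(Y)$. In both cases it is at least the size of the subfamily. The resulting representatives and $F$ form an independent set of size $k(T)$, which is a base of $N$. Its complement is a base of $M$, so we have a feasible allocation that gives $F$ to $t$.
\end{proof}

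\begin{definition}
A \emph{partial bundle} of $t\in T$ is an extendable set $F_t$ with $|F_t|<k_t$. Given a partial bundle $F_t$, a set $Y\subseteq T-t$ is \emph{tight for $t$} if $\rho(F_t\cup L(Y))=|F_t|+k(Y)$.
\end{definition}

The function $Y\mapsto\rho(F_t\cup L(Y))-|F_t|-k(Y)$ on the subsets of $T-t$ is submodular and nonnegative, and it vanishes at $\varnothing$. So the union of all tight sets is tight. We denote this largest tight set by $Y_t$, and we put
\[
A_t=F_t\cup L(Y_t).
\]
Partial bundles of different players are unrelated. They may overlap, and they need not extend to the same allocation.

\begin{lemma}\label{lem:add}
If $x\in L_t\setminus\cl(A_t)$, then $x\notin F_t$ and $F_t+x$ is extendable for $t$.
\end{lemma}

\begin{proof}
The first claim holds as $F_t\subseteq A_t$. We check~\eqref{eq:hall} for $F_t+x$. If $Y$ is not tight, the inequality for $F_t$ has slack at least one. If $Y$ is tight, then $Y\subseteq Y_t$, so adding $x$ increases the rank of $F_t\cup L(Y)$.
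\end{proof}

Thus player $t$ can be prevented from taking an item only by her own partial bundle and the needs of the players in $Y_t$. The next lemma compares these sets for two players.

\begin{lemma}\label{lem:uncross}
Let $t$ and $u$ be players with partial bundles. If $t\in Y_u$ and $u\notin Y_t$, then $Y_t\subsetneq Y_u$.
\end{lemma}

\begin{proof}
Since $t\in Y_u$, we have $F_t\subseteq L_t\subseteq L(Y_u)$. Hence
\[
A_t\cup A_u=F_u\cup L(Y_t\cup Y_u)\qquad\text{and}\qquad A_t\cap A_u\supseteq F_t\cup L(Y_t\cap Y_u).
\]
As $u\notin Y_t\cup Y_u$ and $t\notin Y_t\cap Y_u$, submodularity and Lemma~\ref{lem:hall} give
\begin{align*}
|F_t|+k(Y_t)+|F_u|+k(Y_u)&=\rho(A_t)+\rho(A_u)\\
&\ge\rho(A_t\cup A_u)+\rho(A_t\cap A_u)\\
&\ge|F_u|+k(Y_t\cup Y_u)+|F_t|+k(Y_t\cap Y_u).
\end{align*}
The first and last expressions are equal, so $Y_t\cup Y_u$ is tight for $u$. Therefore $Y_t\subseteq Y_u$. The inclusion is strict because $t\in Y_u\setminus Y_t$.
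\end{proof}

\begin{lemma}\label{lem:kernel}
Let $U\subseteq T$ be a nonempty set of players with partial bundles. There is a nonempty set $K\subseteq U$ such that $K=U\setminus\bigcup_{u\in K}Y_u$.
\end{lemma}

\begin{proof}
Scan the players $u\in U$ in order of nonincreasing $|Y_u|$. Put $u$ into $K$ unless $u\in Y_t$ for some $t$ that is already in $K$. Then $K$ is nonempty, and every player of $U\setminus K$ lies in $\bigcup_{t\in K}Y_t$. Now let $t,u\in K$, with $t$ scanned before $u$. By construction $u\notin Y_t$. If $t\in Y_u$, then Lemma~\ref{lem:uncross} gives $|Y_t|<|Y_u|$, contrary to the order of the scan. So $K$ is disjoint from $\bigcup_{u\in K}Y_u$.
\end{proof}

We can now prove the main combinatorial statement. It is important in Section~\ref{sec:gs} that the allocation $\cO$ is arbitrary.

\begin{theorem}\label{thm:key}
Let $U\subseteq T$ be a nonempty set of players with partial bundles, and let $\cO$ be any feasible allocation. There is an item $x\in\cO(U)$ such that every $u\in U$ satisfies the following.
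\begin{enumerate}
\item If $x\in L_u$, then $x\notin F_u$ and $F_u+x$ is extendable for $u$.
\item If $Y_u\cap U=\varnothing$, then $x\notin L(Y_u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:kernel}, and put
\[
Y=\bigcup_{u\in K}Y_u\qquad\text{and}\qquad\Phi=\cl\Bigl(\bigcup_{u\in K}A_u\Bigr).
\]
For $u\in K$, the set $A_u$ has rank $k(Y_u)+|F_u|$ and contains the independent set $\cO(Y_u)$ of size $k(Y_u)$. So $A_u$ is spanned by $\cO(Y_u)$ and $|F_u|$ further items. It follows that $\Phi$ is spanned by $\cO(Y)$ and at most $\sum_{u\in K}|F_u|$ further items. Since $K$ is nonempty and $|F_u|<k_u$ for all $u\in K$, we get
\[
\rho(\Phi)\le k(Y)+\sum_{u\in K}|F_u|<k(Y)+k(K).
\]
The sets $K$ and $Y$ are disjoint, so $\cO(Y)\cup\cO(K)$ is independent and has $k(Y)+k(K)$ items. It is therefore not contained in $\Phi$. As $\cO(Y)\subseteq L(Y)\subseteq\Phi$, there is an item $x\in\cO(K)\setminus\Phi$, and this item is not in $L(Y)$.

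Let $u\in U$. If $x\in L_u$, then $u\notin Y$, and so $u\in K$. Thus $x\notin\cl(A_u)$, and Lemma~\ref{lem:add} gives the first property.

For the second property, suppose that $Y_u\cap U=\varnothing$. It suffices to show that $Y_u\subseteq Y$. This is clear if $u\in K$. Otherwise $u\in Y_t$ for some $t\in K$. Since $t\in U$, we have $t\notin Y_u$, and Lemma~\ref{lem:uncross} gives $Y_u\subseteq Y_t\subseteq Y$.
\end{proof}

\section{Multi-Demand Market with Any Number of Players}\label{sec:multi}

We build a safe ordering from left to right. We begin with real items, insert all dummy items as soon as this is safe, and then continue with the other real items. The definitions and the first lemma of this section apply to every simplified market.

Let $\pi$ be a safe sequence that lists either all dummy items or none. A player $t\in T-z$ is \emph{active} if $|F_t(\pi)|<k_t$. For an active player, $F_t(\pi)$ is a partial bundle and contains every listed item of $L_t$. Let $F_t^+$ be obtained from $F_t(\pi)$ by adding as many unlisted items of $Q_t$ as possible, subject to the result being a partial bundle. We always apply Section~\ref{sec:tight} to the partial bundles $F_t^+$.

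\begin{definition}\label{def:admissible}
An item $x$ is \emph{admissible} for $\pi$ if it is real and unlisted and satisfies the following two conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For every active player $t$ with $x\in L_t$, the set $F_t^++x$ is extendable for $t$.
\item\label{A2} Either $F_0(\pi)$ spans $x$ in $M$, or $F_0(\pi)+x$ is extendable for player $0$.
\end{enumerate}
\end{definition}

Subsets of extendable sets are extendable, so appending an admissible item keeps the sequence safe.

If $\pi$ lists no dummy item, let $\pi Q$ denote $\pi$ followed by all dummy items in a fixed order. A player $t\in(T-z)+0$ is \emph{ready} at $\pi$ if $F_t(\pi Q)$ is extendable for $t$. So $\pi Q$ is safe exactly when all these players are ready. A uniform player $t$ is ready if and only if $F_t(\pi)$ together with
\[
\min\{|Q_t|,\ k_t-|F_t(\pi)|\}
\]
items of $Q_t$ is extendable. In particular, a uniform player who is not ready is active.

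\begin{lemma}\label{lem:local}
Let $\cO$ be a feasible allocation and let $D\subseteq E$. Let $W$ be the set of active players whose lists meet $D$, and suppose that $\cO(W)\subseteq D$. Then $D$ contains an unlisted real item that satisfies~\ref{A1} in each of the following cases.
\begin{enumerate}
\item The set $W$ is nonempty and $D$ contains no unlisted dummy item.
\item No dummy item is listed and some player $t\in W$ is not ready.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1.} Apply Theorem~\ref{thm:key} with $U=W$. We get an item $x\in\cO(W)\subseteq D$. Every active player whose list contains $x$ is in $W$, so~\ref{A1} holds. The owner $u$ of $x$ in $\cO$ is active and has $x\in L_u\setminus F_u^+$. Hence $x$ is unlisted, and therefore real.

\textbf{Case 2.} Since $t$ is not ready, $F_t^+$ contains fewer than $\min\{|Q_t|,k_t-|F_t(\pi)|\}$ dummy items. Take $q\in Q_t\setminus F_t^+$. The set $F_t^++q$ is not extendable: if it has fewer than $k_t$ items, this follows from the choice of $F_t^+$, and if it has $k_t$ items, it follows because $t$ is not ready. By Lemma~\ref{lem:add}, we have $q\in\cl(A_t)$. The item $q$ is a loop of $M$, hence a coloop of $N$, so $q\in A_t=F_t^+\cup L(Y_t)$. Only the lists of $t$ and $z$ contain $q$, and we conclude that $z\in Y_t$.

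Apply Theorem~\ref{thm:key} with $U=W\setminus Y_t$, which contains $t$. We get an item $x\in\cO(U)\subseteq D$ with $x\notin L(Y_t)$. As $Q=L_z\subseteq L(Y_t)$, this item is real. Every active player whose list contains $x$ is in $W$ and not in $Y_t$, and hence is in $U$. So~\ref{A1} holds, and $x$ is unlisted as in Case~1.
\end{proof}

Algorithm~\ref{alg:order} describes the construction. If the required admissible items exist, then it returns a safe ordering in which the dummy items are consecutive.

\begin{algorithm}[H]
\caption{Finding a safe ordering in a simplified market.}\label{alg:order}
\begin{algorithmic}[1]
\State Let $\pi$ be the empty sequence.
\While{$\pi Q$ is not safe}
  \State Append an admissible item to $\pi$.\label{line:first}
\EndWhile
\State Replace $\pi$ by $\pi Q$.
\While{some item is unlisted}
  \State Append an admissible item to $\pi$.\label{line:second}
\EndWhile
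\State \Return $\pi$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:progress}
Suppose that $M$ has rank zero, and let $\pi$ be a safe sequence. An admissible item exists if $\pi$ lists no dummy item and $\pi Q$ is not safe. It also exists if $\pi$ lists all dummy items but not all of $E$.
\end{lemma}

\begin{proof}
Condition~\ref{A2} holds for every item, and player $0$ is always ready. In the first situation some uniform player is not ready, and we apply Case~2 of Lemma~\ref{lem:local} with $D=E$. In the second situation, if some player is active, we apply Case~1 with $D=E$. If no player is active, then every unlisted item is admissible.
\end{proof}

When there are no dummy items, a safe ordering is what B\'erczi et al.~\cite{BBS} call an \emph{adequate ordering}. Lemma~\ref{lem:progress} shows that one always exists, and that any safe beginning can be prescribed.

\begin{corollary}
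Suppose that a finite set $E$ can be partitioned into sets $\cO_t\subseteq L_t$ with $|\cO_t|=k_t$. Then $E$ can be ordered so that, for every $t$, the first $k_t$ items of $L_t$ form the part $\cO_t$ of some such partition. Moreover, every safe sequence is an initial segment of such an ordering.
\end{corollary}

\begin{theorem}\label{thm:main}
Every market with generalized multi-demand valuations, and in particular every multi-demand market, has a dynamic pricing. If the item values and the finite marginal costs are rational, it can be computed in polynomial time.
\end{theorem}

\begin{proof}
Take a rough price from Lemma~\ref{lem:rough}. In the associated simplified market $M$ has rank zero. By Lemma~\ref{lem:progress}, Algorithm~\ref{alg:order} returns a safe ordering in which the dummy items are consecutive. Lemmas~\ref{lem:order} and~\ref{lem:sum} turn it into a dynamic pricing.

For the running time, scale the data to be integral and take $\varepsilon=1/(m+1)$ in Lemma~\ref{lem:rough}. The Walrasian equilibrium is computed in polynomial time, and $\Delta$ can be taken to be the reciprocal of a common denominator of the rough prices. The data in Lemma~\ref{lem:shape} are found by sorting. The simplified market has at most $m+nm$ items and $2n+1$ uniform players. Algorithm~\ref{alg:order} makes polynomially many tests of extendability, and each test is a bipartite matching problem.
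\end{proof}

\section{Market with One Gross Substitutes Player}\label{sec:gs}

In this section $M$ has positive rank, and we must also satisfy~\ref{A2}. We fix a feasible allocation that extends the current choice of player $0$, find a set of items that all satisfy~\ref{A2}, and apply Lemma~\ref{lem:local} inside that set. The set comes from the usual exchange graph of matroid partitioning.

\begin{definition}
Let $\cO$ be a feasible allocation and let $F\subseteq\cO_0$. The \emph{exchange graph} $H(\cO,F)$ is the directed graph on $E\setminus F$ with two kinds of arcs.
\begin{enumerate}
\item There is a \emph{uniform arc} $x\to y$ if $x\in L_t$ and $y\in\cO_t$ for some $t\in T$.
\item There is a \emph{matroid arc} $x\to y$ if $x\notin\cO_0$, $y\in\cO_0\setminus F$, and $\cO_0-y+x$ is a base of $M$.
\end{enumerate}
A set of vertices is \emph{closed} if no arc leaves it.
\end{definition}

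The matroid arcs from an item $x\notin\cO_0$ go to the items of $\cO_0\setminus F$ in its fundamental circuit. So there is such an arc exactly when $F$ does not span $x$ in $M$. The next lemma is a standard exchange argument.

\begin{lemma}\label{lem:cycle}
If $x\to y$ is a matroid arc of $H(\cO,F)$ and $x$ is reachable from $y$, then $F+x$ is extendable for player $0$.
\end{lemma}

\begin{proof}
Let $r$ be the rank function of $M$. The set $F+x$ is independent in $M$. Suppose that it is not extendable. Then $E\setminus(F+x)$ cannot be partitioned into an independent set of $M/(F+x)$ and subsets of the lists $L_t$ of size at most $k_t$, because by counting every part of such a partition would have full size. By Theorem~\ref{thm:partition}, some $D\subseteq E\setminus(F+x)$ satisfies
\begin{equation}\label{eq:violator}
|D|\ge r\bigl((D\cup F)+x\bigr)-|F|+\sum_{t\in T}\min\{|D\cap L_t|,k_t\}.
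\end{equation}
Choose $D$ inclusion-wise minimal. Then each $|D\cap L_t|$ is either zero or larger than $k_t$, since otherwise deleting $D\cap L_t$ would preserve~\eqref{eq:violator}.

The allocation $\cO$ partitions $D$, and we have
\[
|D\cap\cO_0|\le r\bigl((D\cup F)+x\bigr)-|F|\qquad\text{and}\qquad|D\cap\cO_t|\le\min\{|D\cap L_t|,k_t\}\quad\text{for }t\in T.
\]
By~\eqref{eq:violator}, all of these are equalities. So $\cO_t\subseteq D$ whenever $L_t$ meets $D$, and $F\cup(D\cap\cO_0)$ spans $D+x$ in $M$. It follows that $D$ is closed and that every matroid arc from $x$ ends in $D$. Thus $y\in D$, and then $x\in D$, a contradiction.
\end{proof}

Now let $\pi$ be a safe sequence that lists all dummy items or none. Put $F=F_0(\pi)$, let $\cO$ be a feasible allocation with $F\subseteq\cO_0$, and let $H=H(\cO,F)$. An item is \emph{live} if it belongs to $\cO_0\setminus F$ or to $\cO_t$ for an active player $t$.

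\begin{lemma}\label{lem:strong}
Let $D$ be a closed set of $H$ such that every live item of $D$ reaches all of $D$. Then every item of $D$ satisfies~\ref{A2}.
\end{lemma}

\begin{proof}
Let $x\in D$. The claim is clear if $x\in\cO_0$ or if $F$ spans $x$. Otherwise there is a matroid arc $x\to y$. The item $y$ is live and lies in $D$, so it reaches $x$. Now apply Lemma~\ref{lem:cycle}.
\end{proof}

\begin{lemma}\label{lem:nodummy}
Let $D\subseteq E\setminus F$ contain a live item and no unlisted dummy item. An admissible item exists in each of the following cases.
\begin{enumerate}
\item No uniform arc leaves $D$, and every item of $D$ satisfies~\ref{A2}.
\item The set $D$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1.} As no uniform arc leaves $D$, we have $\cO_t\subseteq D$ whenever $L_t$ meets $D$. If the list of some active player meets $D$, then Case~1 of Lemma~\ref{lem:local} gives an admissible item. Otherwise $D$ contains an item $y\in\cO_0\setminus F$. The set $F$ does not span $y$, so $y$ is unlisted, and hence real. It satisfies~\ref{A1} vacuously, so it is admissible.

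\textbf{Case 2.} Replace $D$ by an inclusion-wise minimal closed subset that contains a live item. Then every live item of $D$ reaches all of $D$. By Lemma~\ref{lem:strong}, we are in Case~1.
\end{proof}

This is enough for the second loop of Algorithm~\ref{alg:order}. For the first loop we need one more observation, which is the reason for using $F_t^+$ instead of $F_t(\pi)$ in~\ref{A1}.

\begin{lemma}\label{lem:ready}
Let $\pi$ be a sequence built in the first loop of Algorithm~\ref{alg:order}. If a player $t\in T-z$ is not ready at $\pi$, then every feasible allocation gives some item of $Q_t$ to $z$.
\end{lemma}

\begin{proof}
We first show that a ready player $t$ stays ready when an admissible item $x$ is appended to a sequence $\sigma$. Nothing changes for $t$ unless she is active and $x\in L_t$. In that case, as $t$ is ready, $F_t^+$ consists of $F_t(\sigma)$ and $\min\{|Q_t|,k_t-|F_t(\sigma)|-1\}$ items of $Q_t$. The set $F_t^++x$ is extendable by~\ref{A1}, which says that $t$ is ready after $x$ is appended.

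So a player $t$ who is not ready at $\pi$ was not ready at the empty sequence. Since $|Q_t|\le k_t$, this means that $Q_t$ is not extendable for $t$. By~\ref{S1}, an item of $Q_t$ that is not given to $t$ must be given to $z$.
\end{proof}

\begin{lemma}\label{lem:progressgs}
If $M$ has positive rank, then an admissible item exists whenever Algorithm~\ref{alg:order} reaches line~\ref{line:first} or line~\ref{line:second}.
\end{lemma}

\begin{proof}
Let $\pi$ be the current sequence and let $F=F_0(\pi)$. Among the feasible allocations with $F\subseteq\cO_0$, choose $\cO$ so that $|\cO_0\cap Q|$ is as large as possible. Let $H=H(\cO,F)$.

In line~\ref{line:second} all dummy items are listed. If there is a live item, apply Case~2 of Lemma~\ref{lem:nodummy} with $D=E\setminus F$. If there is none, then no player is active and $F$ is a base of $M$, so every unlisted item is admissible.

In line~\ref{line:first} no dummy item is listed and some player is not ready. Suppose for a contradiction that no item is admissible. By Case~2 of Lemma~\ref{lem:nodummy}, every live item reaches a dummy item in $H$. By~\ref{S2}, there is an item $q\in Q_0\setminus\cO_0$, and it belongs to $\cO_z$. Every dummy item has a uniform arc to $q$, so every live item reaches $q$. Let $D$ be the set of items reachable from $q$. By Lemma~\ref{lem:strong}, every item of $D$ satisfies~\ref{A2}. We distinguish two cases.

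\textbf{Case 1: a uniform player $t$ is not ready.} By Lemma~\ref{lem:ready}, the set $\cO_z$ contains an item of $Q_t$. There is a uniform arc from $q$ to this item, so $L_t$ meets $D$. Since $D$ is closed, Case~2 of Lemma~\ref{lem:local} applies and gives an unlisted real item of $D$ that satisfies~\ref{A1}. This item is admissible, a contradiction.

\textbf{Case 2: player $0$ is not ready.} Put $F'=F\cup(\cO_0\cap Q)$. If $F'$ spanned $Q$ in $M$, it would contain as many items of $Q_0$ as $F_0(\pi Q)$ does, and player $0$ would be ready. So $F'$ does not span $Q$. The items of $Q\setminus Q_0$ are loops and those of $Q_0\setminus\cO_0$ are interchangeable, so $F'$ does not span $q$. Hence the graph $H'=H(\cO,F')$ has a matroid arc $q\to y$.

Let $D'$ be the set of items reachable from $y$ in $H'$. By the choice of $\cO$, the set $F'+q$ is not extendable, so $q\notin D'$ by Lemma~\ref{lem:cycle}. Every dummy item in $H'$ has an arc to $q$, and therefore $D'$ contains no dummy item. As $H'$ is a subgraph of $H$, we have $D'\subseteq D$, so every item of $D'$ satisfies~\ref{A2}. Uniform arcs of $H$ never end in $\cO_0$, so none of them leaves $D'$. Finally, $D'$ contains the live item $y$. Case~1 of Lemma~\ref{lem:nodummy} gives an admissible item, a contradiction.
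\end{proof}

\begin{theorem}\label{thm:gs}
A market has a dynamic pricing if one player has an arbitrary gross substitutes valuation and all other players have generalized multi-demand valuations.
\end{theorem}

\begin{proof}
Take a rough price from Lemma~\ref{lem:rough}. In the associated simplified market $M$ has rank $m\ge1$. By Lemma~\ref{lem:progressgs}, Algorithm~\ref{alg:order} returns a safe ordering in which the dummy items are consecutive. Lemmas~\ref{lem:order} and~\ref{lem:sum} give a dynamic pricing.
\end{proof}

Berger et al.~\cite{BEF} proved that every valuation that is not gross substitutes can be joined by unit-demand players so that the resulting market has no dynamic pricing. Theorem~\ref{thm:gs} supplies the converse.

\begin{corollary}\label{cor:char}
For a monotone valuation $v$ with $v(\varnothing)=0$, the following are equivalent.
\begin{enumerate}
\item The valuation $v$ is gross substitutes.
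\item Every market formed by $v$ and unit-demand players has a dynamic pricing.
\item Every market formed by $v$ and generalized multi-demand players has a dynamic pricing.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:limit}
With two matroid players, a safe sequence need not extend to a safe ordering. Take six items $\alpha,\alpha',\beta,\beta',\gamma,\gamma'$. Let the bases of player 1 be the triples that do not contain both $\beta$ and $\beta'$, and let the bases of player 2 be the triples that do not contain both $\alpha$ and $\alpha'$. The sequence $\gamma,\gamma'$ is safe. If $\alpha$ comes next, then player 2 picks $\{\gamma,\gamma',\alpha\}$ and leaves $\{\alpha',\beta,\beta'\}$, which is not a base for player 1. The other three choices fail by symmetry. This is a limit of our method and not a counterexample to dynamic pricing, since any ordering that begins with $\alpha,\beta,\gamma$ is safe.
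\end{remark}

\end{document}
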